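\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}

\title{\bf Weak limits of Grover walks on crystal lattices\\ and the Albanese ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
We study the weak limit measure of the Grover walk on a crystal lattice of dimension $d\geq2$. First, we show that it consists of an atom at the origin and finitely many absolutely continuous measures on rational subspaces. Secondly, we show that its density is positive almost everywhere on the ellipsoid defined by the covariance matrix of the simple random walk. This holds for every non-bipartite crystal lattice, every two-dimensional crystal lattice and every maximal abelian covering graph. Finally, we give a local condition under which the support equals this ellipsoid. In particular, the support on $\Z^d$ is the whole ball of radius $1/\sqrt d$, and the conjecture of Ko, Konno, Segawa and Yoo on the triangular, hexagonal and kagome lattices holds.
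\end{small}

\section{Introduction}
The position $X_n$ of a quantum walk is typically of order $n$, and the limit law $\mu$ of $X_n/n$ plays the role that the Gaussian plays for a random walk. This law was found by Konno on $\Z$ \cite{Konno} and is known for some walks on $\Z^2$ \cite{WKKK,AFSS}. The Grover walk on crystal lattices was analyzed by Higuchi, Konno, Sato and Segawa \cite{HKSS}. They obtained localization and linear spreading under a non-degeneracy assumption on the spectrum. On $\Z^d$ they proved that $\supp\mu$ is \emph{contained in} the ball of radius $1/\sqrt d$, and they found $2^d$ singular points of the density on its boundary.

The assumption has since become unnecessary for localization (Tate \cite{Tate}) and for the existence of $\mu$ (Sako \cite{Sako}). It is also understood that $\mu$ is carried by the group velocities \cite{GJS,BBBP}. Much less is known about which velocities occur. The closest work is that of Ko, Konno, Segawa and Yoo \cite{KKSY}. For the triangular, hexagonal and kagome lattices they proved that the support lies in an elliptic region and contains its boundary. They recorded the opposite inclusion as open except on $\Z^2$, conjectured it for these three lattices, and asked which geometric features of a lattice are visible in the linear spreading.

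In this paper we prove the opposite inclusion for whole classes of lattices, in every dimension $d\ge2$. Let $Q$ be the covariance matrix of the simple random walk. The ellipsoid $\E=\{x:x\cdot Q^{-1}x\leq1\}$ is, up to normalization, the unit ball of the Albanese metric \cite{KSS,KS}. Our main result (Theorem~\ref{main}) says that $\mu$ has a positive density almost everywhere on $\E$ if the lattice is non-bipartite, or two-dimensional, or a maximal abelian covering graph. It applies to every finitely supported initial state whose amplitudes have nonzero sum. We also determine the measure class of $\mu$ on an arbitrary crystal lattice (Theorem~\ref{structure}) and give a criterion for $\supp\mu=\E$ (Theorem~\ref{equality}). On $\Z^d$ we obtain the exact support, a formula for the density, and singularities inside the ball for $d\geq3$ (Corollary~\ref{square}). The conjecture of \cite{KKSY} is Corollary~\ref{planar}. The inclusion $\E\subset\supp\mu$ remains open for bipartite lattices with $d\geq3$ whose top band meets another band along a hypersurface.

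A velocity $x$ occurs when $\phi(k)-x\cdot k$ has a smooth critical point for some band $\phi$. We force such a point by topology, an idea that goes back, for $x=0$, to Van Hove \cite{VH}. The difficulty is that band crossings might account for all the critical points that topology requires. We overcome it by a parity argument on a real algebraic curve, by an Euler characteristic count, and by a mountain pass argument in the spirit of \cite{AR}. Morse theory at generic crossings is developed in \cite{BZ}, and irreducibility of the Bloch variety for generic weights is proved in \cite{FL}. The Grover weights are not generic, and we use neither result.

The paper is arranged as follows. Section~2 describes the walk and its spectrum. Section~3 contains the three theorems and their proofs. Section~4 treats examples.

\section{Grover walk on crystal lattice}
\subsection{Setting}
Let $G$ be a connected graph on which $\Z^d$ acts freely with finite quotient $G^{(o)}$. We always assume $d\geq2$. Loops and multiple edges are allowed. Let $V$ and $D$ be the sets of vertices and arcs of $G^{(o)}$. Each edge gives two arcs $e,\bar e$, and $o(e),t(e)$ are the origin and terminus of $e$. There is a map $\hat\theta:D\to\Z^d$ with $\hat\theta(\bar e)=-\hat\theta(e)$ such that $G$ has vertex set $\Z^d\times V$ and arcs $(m,e)$ from $(m,o(e))$ to $(m+\hat\theta(e),t(e))$. Since $G$ is connected, every element of $\Z^d$ is the sum of $\hat\theta$ along some closed path of $G^{(o)}$. If $d$ is the first Betti number of $G^{(o)}$, then $G$ is the \emph{maximal abelian covering graph}.

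The Grover walk on $\ell^2(\Z^d\times D)$ is $U=S(2d_A^*d_A-I)$, where
\[ (S\psi)(a)=\psi(\bar a),\qquad (d_A\psi)(v)=(\deg v)^{-1/2}\sum_{o(a)=v}\psi(a). \]
For a unit vector $\Psi$, the position $X_n$ has the law $P(X_n=m)=\sum_{e\in D}|(U^n\Psi)(m,e)|^2$. The \emph{mixed state} is the uniform random choice of $\Psi$ among the $\delta_{(0,e)}$, $e\in D$.

\begin{definition}
Choose $\chi:V\to\R^d$ so that $\Phi(e)=\hat\theta(e)+\chi(t(e))-\chi(o(e))$ is harmonic, that is, $\sum_{o(e)=u}\Phi(e)=0$ for all $u\in V$. Put
\[ Q_u=\frac1{\deg u}\sum_{o(e)=u}\Phi(e)\Phi(e)^{\sf T},\qquad Q=\frac1{|D|}\sum_{e\in D}\Phi(e)\Phi(e)^{\sf T}. \]
The \emph{Albanese ellipsoid} is $\E=\{x\in\R^d:x\cdot Q^{-1}x\leq1\}$.
\end{definition}
Here $\Phi$ is the harmonic realization of \cite{KS}. The matrix $Q$ is positive definite, because the vectors $\Phi(e)$ span $\R^d$.

We regard $\T^d=(\R/2\pi\Z)^d$ as a real algebraic set with coordinates $\cos k_j,\sin k_j$. Every set whose dimension we mention is semialgebraic. We use the standard facts on dimension, stratification and the additive Euler characteristic of such sets, together with the following two results \cite[\S9.5, \S9.3]{BCR}.
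\begin{itemize}
\item[(A)] A compact real algebraic set of dimension at most one is a finite graph with an even number of half-branches at every point.
\item[(B)] (Hardt) A continuous semialgebraic map to a circle is a product over each arc complementary to some finite set.
\end{itemize}

\subsection{Spectrum}
Under the Fourier transform $\hat\psi(k,e)=\sum_me^{-ik\cdot m}\psi(m,e)$, the walk becomes $U(k)=S(k)(2d_A^*d_A-I)$ on $\mathbb C^D$, where $(S(k)\psi)(e)=e^{ik\cdot\hat\theta(e)}\psi(\bar e)$. Its discriminant is the Hermitian matrix $T(k)=d_AS(k)d_A^*$:
\[ (T(k)f)(u)=\sum_{o(e)=u}\frac{e^{ik\cdot\hat\theta(e)}f(t(e))}{\sqrt{\deg u\,\deg t(e)}}. \]
We use the spectral mapping theorem \cite[Proposition~1]{HKSS} in the following form. We have $\spec T(k)\subset[-1,1]$. The eigenvalues of $U(k)$ other than $\pm1$ are the $e^{\pm i\phi}$ with $0<\phi<\pi$ and $\cos\phi\in\spec T(k)$. The map
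\begin{equation}\label{vec}
f\mapsto\frac{(I-e^{\pm i\phi}S(k))d_A^*f}{\sqrt2\sin\phi}
\end{equation}
is an isometry from $\ker(T(k)-\cos\phi)$ onto $\ker(U(k)-e^{\pm i\phi})$.

Let $\lambda_1(k)$ be the largest eigenvalue of $T(k)$, and put $\phi_1=\arccos\lambda_1$. The next lemma is standard; compare \cite{KSS}.

\begin{lemma}\label{cone}
\begin{enumerate}
\item[(1)] $1\in\spec T(k)$ only for $k=0\in\T^d$. There it is simple, and $\lambda_1(k)=1-\frac12k\cdot Qk+O(|k|^3)$.
\item[(2)] If $-1\in\spec T(k_0)$, then $G$ is bipartite and $T(k_0+k)$ is unitarily equivalent to $-T(k)$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $g=f/\sqrt{\deg}$ we have
\[ \langle f,(I\mp T(k))f\rangle=\tfrac12\sum_{e\in D}\bigl|g(o(e))\mp e^{ik\cdot\hat\theta(e)}g(t(e))\bigr|^2 . \]
So an eigenvector for $\pm1$ has $|g|$ constant and $g(o(e))=\pm e^{ik\cdot\hat\theta(e)}g(t(e))$. Multiplying along closed paths gives $k=0$ and $g$ constant in the first case, and the bipartiteness of $G$ in the second. In the second case, multiplication by $g$ is the required equivalence.

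Replacing $\hat\theta$ by $\Phi$ conjugates $T(k)$ by a diagonal unitary matrix. After this replacement, the first derivatives of $T$ at $0$ annihilate $f_0=\sqrt{\deg/|D|}$. Hence $\lambda_1(k)=\langle f_0,T(k)f_0\rangle+O(|k|^3)$, which is the stated expansion.
\end{proof}

We record two consequences. First, for $x\in\operatorname{int}\E$ the function $\phi_1(k)-x\cdot k$ has a strict local minimum at $0$. In the same way, the band through $-1$, if there is one, gives a strict local maximum at $k_0$. Secondly, in polar coordinates $k=r\sigma$, $|\sigma|=1$, the map
\begin{equation}\label{polar}
v(r,\sigma)=\nabla\phi_1(r\sigma)\ \ (r>0)\quad\text{extends analytically to $r=0$, with}\quad v(0,\sigma)=\frac{Q\sigma}{\sqrt{\sigma\cdot Q\sigma}} .
\end{equation}
The map $v(0,\cdot)$ is a diffeomorphism from the unit sphere onto $\partial\E$.

Let $\mathcal R=\mathbb C[e^{\pm ik_1},\dots,e^{\pm ik_d}]$, and factor $F(k,\lambda)=\det(\lambda-T(k))$ into monic irreducible elements of $\mathcal R[\lambda]$. Each factor has real roots, hence real coefficients, for real $k$. By Lemma~\ref{cone}, exactly one factor $F_0$ vanishes at $(0,1)$, and it occurs once.

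Let $\Omega\subset\T^d$ be the set where $\pm1\notin\spec T(k)$ and the discriminant of the square-free part of $F$ is nonzero. It is open, has full measure and has finitely many components. On each component the distinct eigenvalues and their projections are analytic.

\begin{definition}
A \emph{branch} is an analytic function $\phi:O\to(0,\pi)$ on a component $O$ of $\Omega$ such that $\cos\phi(k)\in\spec T(k)$. It is \emph{acoustic} if $F_0(k,\cos\phi(k))\equiv0$.
\end{definition}
On an acoustic branch, $\cos\phi(k)$ is a simple eigenvalue.

\begin{lemma}\label{divide}
If $P\in\mathcal R[\lambda]$ vanishes at $(k,\cos\phi(k))$ on a set of positive measure for some acoustic branch $\phi$, then $F_0$ divides $P$.
\end{lemma}
\begin{proof}
Otherwise the resultant of $F_0$ and $P$ is a nonzero trigonometric polynomial that vanishes on a set of positive measure.
\end{proof}

\begin{lemma}\label{speed}
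Every branch satisfies $(\xi\cdot\nabla\phi)^2\leq\max_{u\in V}\xi\cdot Q_u\xi$ for all $\xi\in\R^d$.
\end{lemma}
\begin{proof}
Replace $\hat\theta$ by $\Phi$. Let $f$ be a unit eigenvector for $\lambda=\cos\phi(k)$, and put $g=f/\sqrt{\deg}$. By harmonicity,
\[ \partial_\xi\lambda=\langle f,(\partial_\xi T)f\rangle=\sum_{e\in D}i(\xi\cdot\Phi(e))\,\overline{g(o(e))}\,\bigl[e^{ik\cdot\Phi(e)}g(t(e))-\lambda g(o(e))\bigr]. \]
The squared moduli of the brackets sum to $1-\lambda^2$. The Cauchy--Schwarz inequality gives $(\partial_\xi\lambda)^2\leq\sin^2\phi\,\sum_u|f(u)|^2\,\xi\cdot Q_u\xi$.
\end{proof}

\subsection{Maximal abelian covering graphs}
Let $Z\subset\T^d$ be the set where $\lambda_1(k)$ is a multiple eigenvalue. Suppose that its multiplicity is constant along a submanifold $Y$. Then the eigenprojection $P$ is smooth along $Y$, and differentiating $TP=\lambda_1P$ gives
\begin{equation}\label{tangent}
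P(\partial_\eta T)P=\partial_\eta(\lambda_1|_Y)\,P\qquad\text{for $\eta$ tangent to $Y$.}
\end{equation}

\begin{proposition}\label{maximal}
Let $G$ be a maximal abelian covering graph, or let $|V|=1$. Then $F/F_0$ is independent of $k$, and $\dim Z\leq d-2$.
\end{proposition}
\begin{proof}
The case $|V|=1$ is trivial. Otherwise we may take $\hat\theta=0$ on a spanning tree and $\hat\theta(e_j)$ equal to the $j$-th unit vector on the remaining edges $e_1,\dots,e_d$.

Each of $e^{\pm ik_j}$ occurs in only one entry of $T(k)$, so $F$ has degree at most one in $e^{ik_j}$. A real factor that depends on $k_j$ contains both positive and negative powers of $e^{ik_j}$. Hence at most one factor depends on $k_j$. Since $Q_{jj}>0$, this factor is $F_0$. This proves the first claim.

For the second, let $\theta$ range over the torus $\Theta$ of all antisymmetric maps $D\to\R/2\pi\Z$, and define $T(\theta)$ with the phases $e^{i\theta(e)}$. Up to diagonal conjugation, $T(\theta)$ depends only on the $d$ fluxes through the fundamental cycles. So it suffices to rule out a piece of hypersurface $Y\subset\Theta$ on which the top eigenvalue has constant multiplicity at least two. We show that such a $Y$ would be covered by finitely many sets of codimension at least two.

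\emph{Step 1.} For $S\subset V$ and an arc $e$ with $o(e)\notin S$ and $t(e)\in S$, let $\Theta(S,e)$ be the set of $\theta$ that admit a top eigenvector $f$ supported in $S$ with $f(t(e))\neq0$. We claim that on $\Theta(S,e)$, the value $\theta(e)$ is determined by the values of $\theta$ on the other edges meeting $S$.

Let $\theta,\theta'\in\Theta(S,e)$ agree on those edges. Then $T(\theta)$ and $T(\theta')$ have the same principal submatrix on $S$, and its top eigenvalue is the top eigenvalue of both. Thus the vector $f$ for $\theta$ also maximizes the Rayleigh quotient of $T(\theta')$, and is an eigenvector of it. Subtracting the two eigenvalue equations at $o(e)$ gives $e^{i\theta(e)}=e^{i\theta'(e)}$.

\emph{Step 2.} Let $\theta\in Y$. By (\ref{tangent}), all the matrices $P(\partial T/\partial\theta(e))P$ are combinations of $P$ and a single Hermitian matrix. So they have two common orthonormal eigenvectors $f,g$ in the range of $P$. The equations $\langle f,(\partial T/\partial\theta(e))g\rangle=0$ read
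\begin{equation}\label{wronskian}
\overline{f(o(e))}\,e^{i\theta(e)}g(t(e))=\overline{f(t(e))}\,e^{-i\theta(e)}g(o(e))\qquad(e\in D).
\end{equation}
Call a \emph{piece} any connected component of the subgraph induced on $\supp f$ or on $\supp g$. The restriction of $f$ or $g$ to one of its pieces again maximizes the Rayleigh quotient, so it is a top eigenvector. By (\ref{wronskian}), two pieces that meet or are adjacent coincide.

Suppose there are two distinct pieces $S_1,S_2$. Choose arcs $a_i$ entering $S_i$ from outside. Then $a_1$ does not meet $S_2$, $a_2$ does not meet $S_1$, and $\theta\in\Theta(S_1,a_1)\cap\Theta(S_2,a_2)$. By Step~1, on this intersection $\theta(a_1)$ and $\theta(a_2)$ are determined by the other coordinates. So it has codimension at least two.

Suppose there is only one piece $S$. By (\ref{wronskian}), $g/\bar f$ is multiplied by $e^{-2i\theta(e)}$ along each arc $e$ in $S$. So all fluxes through cycles in $S$ lie in $\pi\Z$. There is such a cycle, since on a tree the phases can be conjugated away and the Perron--Frobenius theorem would contradict $f\perp g$. If $S=V$, we have $d\geq2$ independent conditions on $\theta$. If $S\neq V$, then $\theta\in\Theta(S,a)$ for an arc $a$ entering $S$. This determines $\theta(a)$, and the flux condition constrains the other coordinates. Again the codimension is at least two.
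\end{proof}

\section{Weak limit measure}
\subsection{Absolute continuity}
For a branch $\phi$, let $\Pi_\phi^\pm(k)$ be the eigenprojection of $U(k)$ for $e^{\pm i\phi(k)}$, and put $w_\phi^\pm(k)=\|\Pi^\pm_\phi(k)\hat\Psi(k)\|^2$. We have
\[ E\bigl[e^{i\xi\cdot X_n/n}\bigr]=\int_{\T^d}\bigl\langle\hat\Psi(k),U(k)^{-n}U(k-\xi/n)^n\hat\Psi(k-\xi/n)\bigr\rangle\frac{dk}{(2\pi)^d}. \]
For $k\in\Omega$, the unitary matrix in the integrand converges to $e^{\mp i\xi\cdot\nabla\phi}$ on the range of $\Pi^\pm_\phi$, and to the identity on the eigenspaces for $\pm1$. Also $\hat\Psi(\cdot-\xi/n)\to\hat\Psi$ in $L^2$. So we recover the known weak limit theorem \cite{GJS,Sako}: $X_n/n$ converges in law to
\begin{equation}\label{limit}
\mu=c_0\delta_0+\sum_\phi\sum_\pm(\mp\nabla\phi)_*\Bigl(w^\pm_\phi\frac{dk}{(2\pi)^d}\Bigr),
\end{equation}
where $c_0$ is the mass of $\hat\Psi$ in the eigenspaces for $\pm1$.

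Let $\Pi_p$ be the projection onto the closed span of the eigenvectors of $U$.

\begin{theorem}\label{structure}
For every crystal lattice $G$ with $d\geq2$ there is a finite family $\mathcal W$ of nonzero rational linear subspaces of $\R^d$ such that, for every initial state $\Psi$,
\[ \mu=\|\Pi_p\Psi\|^2\delta_0+\sum_{W\in\mathcal W}\mu_W, \]
where $\mu_W$ is absolutely continuous with respect to the Lebesgue measure of $W$. The acoustic branches contribute only to $W=\R^d$. If $G$ is a maximal abelian covering graph or $|V|=1$, then $\mathcal W=\{\R^d\}$.
\end{theorem}
The proof starts from the classical structure of degenerate gradient maps \cite{HN}. A complex analogue of its conclusion, for Gauss maps of subvarieties of tori, appears in \cite{FK}.

\begin{proof}
Let $\phi$ be a branch on $O$, and let $r$ be the maximal rank of its Hessian. This rank is attained on an open set of full measure in $O$. We show that $\nabla\phi(O)$ lies in a rational subspace $W$ of dimension $r$. We may assume $r<d$.

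Let $k$ be a point of rank $r$, and let $K_k$ be the kernel of the Hessian at $k$. Near $k$, the image of $\nabla\phi$ is an $r$-dimensional manifold. Since the Hessian is symmetric, the tangent space of a fibre is the orthogonal complement of the tangent space of the image, so it is constant along the fibre. Hence the fibre through $k$ is open in $k+K_k$, and $\phi$ is affine on it. By analytic continuation,
\[ F\bigl(k+\kappa,\cos(\phi(k)+\kappa\cdot\nabla\phi(k))\bigr)=0\qquad\text{for all }\kappa\in K_k. \]
If $\kappa\cdot\nabla\phi(k)\neq0$ for some $\kappa\in K_k$, then $1$ is an eigenvalue at infinitely many points of the line $k+\R\kappa$. By Lemma~\ref{cone}, $k$ then lies on a line through two points of $2\pi\Z^d$. Since $d\geq2$, such $k$ form a null set.

For every other $k$, the number $\cos\phi(k)$ is an eigenvalue of $T(k+\kappa)$ for all $\kappa\in K_k$. By periodicity and continuity, this remains true for all $\kappa$ in the smallest rational subspace $L_k\supset K_k$. The distinct eigenvalues are separated near $k$, so $\nabla\phi(k)\perp L_k$. There are countably many rational subspaces, so one of them, $L$, equals $L_k$ on a set of positive measure. By analyticity, $\nabla\phi(O)\subset W:=L^\perp$. Now $\dim W\leq r$, and $\nabla\phi$ has rank $r$ almost everywhere. Therefore $\dim W=r$.

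Thus $\nabla\phi:O\to W$ is a submersion almost everywhere, and the corresponding terms of (\ref{limit}) are absolutely continuous on $W$. The branches with $W=\{0\}$ are the constant ones. A non-constant branch takes each value on a null set. So the constant branches and the eigenspaces for $\pm1$ together make up the range of $\Pi_p$, which gives the mass of the atom.

Let $\phi$ be acoustic and $\kappa\perp W$. Then $\partial_\kappa F_0$ vanishes on the branch, so $F_0$ divides it by Lemma~\ref{divide}. Its degree in $\lambda$ is smaller than that of $F_0$, so $\partial_\kappa F_0=0$. Then $\partial_\kappa\lambda_1=0$ near $0$, which forces $\kappa=0$. Hence $W=\R^d$. The last assertion follows from Proposition~\ref{maximal}.
\end{proof}

\subsection{Support}
\begin{definition}
A finitely supported initial state $\Psi$ is \emph{acoustic} if some weight $w^\pm_\phi$ on an acoustic branch is not identically zero.
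\end{definition}

\begin{lemma}\label{weights}
If $\Psi$ is acoustic, then $w_\phi^+$ and $w_\phi^-$ are positive almost everywhere on every acoustic branch. A finitely supported $\Psi$ is acoustic if $\sum_a\Psi(a)\neq0$. If $G$ is a maximal abelian covering graph or $|V|=1$, it is acoustic whenever $\Pi_p\Psi\neq\Psi$.
\end{lemma}
\begin{proof}
Let $A(k,\lambda)$ be the adjugate matrix of $\lambda-T(k)$. Put $\alpha=A\,d_A\hat\Psi$ and $\beta=A\,d_AS(k)\hat\Psi$. These vectors have entries in $\mathcal R[\lambda]$. At a simple eigenvalue, $A$ is a nonzero multiple of the eigenprojection. So by (\ref{vec}), on an acoustic branch we have $w_\phi^\pm(k)=0$ if and only if $\alpha=e^{\mp i\phi}\beta$ at $(k,\cos\phi(k))$.

Suppose this happens on a set of positive measure. Then
\[ (\alpha_u-\lambda\beta_u)^2=(\lambda^2-1)\beta_u^2\qquad(u\in V) \]
on that set. By Lemma~\ref{divide}, the identity also holds for $\lambda=\lambda_1(k)$ near $k=0$, where both sides are analytic in $k$. If $\beta_u(k,\lambda_1(k))\not\equiv0$, the lowest order Taylor terms show that $-k\cdot Qk$ is the square of a rational function. This is impossible, because a quadratic form of rank at least two is square-free. So $\alpha$ and $\beta$ vanish along $\lambda=\lambda_1(k)$ near $0$. By Lemma~\ref{divide} they are divisible by $F_0$, and $\Psi$ is not acoustic. This proves the first claim.

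If $\Psi$ is not acoustic, the same argument gives $\alpha(0,1)=0$. But $\alpha(0,1)$ is a nonzero multiple of $(\sum_a\Psi(a))f_0$, which proves the second claim. The third follows from Proposition~\ref{maximal}.
\end{proof}

In particular every $\delta_{(0,e)}$ is acoustic, so the next two theorems also hold for the mixed state. We write $\mu_{\R^d}=\rho(x)\,dx$.

\begin{theorem}\label{main}
Let $G$ be a crystal lattice with $d\geq2$, and let $\Psi$ be acoustic. Then $\partial\E\subset\supp\mu_{\R^d}$. Moreover
\[ \rho(x)>0\quad\text{for almost every }x\in\E, \]
and hence $\E\subset\supp\mu$, in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is not bipartite;
\item[(ii)] $d=2$;
\item[(iii)] $\dim Z\leq d-2$. This includes every maximal abelian covering graph and every lattice with $|V|=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{equality}
If $Q_u$ is independent of $u\in V$, then $\supp\mu\subset\E$ for every initial state. If in addition $\Psi$ is acoustic and one of (i)--(iii) holds, then $\supp\mu=\E$.
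\end{theorem}
\begin{proof}
Here $Q_u=Q$ for all $u$, and $\E=\{x:(\xi\cdot x)^2\leq\xi\cdot Q\xi\text{ for all }\xi\}$. Apply Lemma~\ref{speed}, (\ref{limit}) and Theorem~\ref{main}.
\end{proof}

We turn to the proof of Theorem~\ref{main}. Its first assertion follows from (\ref{polar}), (\ref{limit}), Theorem~\ref{structure} and Lemma~\ref{weights}. For the rest, put $R(k,\omega)=F_0(k,\cos\omega)$ and
\[ \Gamma=\{(k,\omega,v)\in\T^d\times\T\times\R^d:\ R=0,\ \partial_\omega R\neq0,\ (\partial_\omega R)\,v+\nabla_kR=0\}. \]
Locally $\Gamma$ is the graph of $(\omega(k),\nabla\omega(k))$, where $\cos\omega(k)$ is a simple root of $F_0$. So $\dim\Gamma=d$. The part of $\Gamma$ over $\Omega$ is dense, so $\Gamma$ is bounded by Lemma~\ref{speed}. Let $\V$ be the set of values of $v$ on $\Gamma\cap\{0<\omega<\pi\}$.

\begin{lemma}\label{reduce}
If $\V\cap\E$ is dense in $\E$, then $\rho>0$ almost everywhere on $\E$.
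\end{lemma}
\begin{proof}
The semialgebraic set $\E\setminus\V$ has empty interior, so it is null. The points with $k\notin\Omega$ contribute a null set to $\V$. Hence any $B\subset\E$ of positive measure meets $\nabla\phi(O)$ in positive measure for some acoustic branch $\phi$. Smooth maps $\R^d\to\R^d$ send null sets to null sets, so $(\nabla\phi)^{-1}(B)$ has positive measure. Now $\mu_{\R^d}(B)>0$ by (\ref{limit}) and Lemma~\ref{weights}.
\end{proof}

It remains to prove this density in the three cases.

\subsection{Non-bipartite lattices}
\begin{proof}[Proof of Theorem~\ref{main} (i)]
Fix $\eta\neq0$. The map $\Gamma\to\R^d/\R\eta$ induced by $v$ has fibres of dimension at most one outside a nowhere dense set. So for a dense set of lines $\ell$ parallel to $\eta$, the set $\Gamma_\ell=\Gamma\cap\{v\in\ell\}$ has dimension at most one. Take such a line through $\operatorname{int}\E$. It meets $\partial\E$ transversally at two points $v_1,v_2$. We show that $\V$ contains all but finitely many points of the segment $[v_1,v_2]$.

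The set $\Gamma_\ell$ is a real algebraic set with the locus $\{\partial_\omega R=0\}$ removed. Its Zariski closure $C$ has dimension at most one, and no irreducible component of $C$ lies in that locus. Therefore $C\setminus\Gamma_\ell$ is finite, and $C$ is compact. By (A), $C$ is a finite graph with all degrees even.

Let $C_+$ be the closure of $C\cap\{0<\omega<\pi\}$. Its points with $0<\omega<\pi$ have even degree. Since $G$ is not bipartite, Lemma~\ref{cone} shows that any other point of $C_+$ has $(k,\omega)=(0,0)$. Near $(k,\omega)=(0,0)$, the set $\Gamma\cap\{\omega>0\}$ is parametrized by $(r,\sigma)$, $r>0$, as in (\ref{polar}). Write $v_i=v(0,\sigma_i)$. By transversality and the implicit function theorem, the solutions of $v(r,\sigma)\in\ell$ with small $r\geq0$ form exactly two arcs $\sigma=\sigma_i(r)$, with $\sigma_i(0)=\sigma_i$.

Thus $C_+$ has exactly two vertices of odd degree, namely $(0,0,v_1)$ and $(0,0,v_2)$. Each component of a finite graph has an even number of odd vertices, so these two lie in the same component. The image of that component under $v$ is a connected subset of $\ell$, so it contains $[v_1,v_2]$. All but finitely many points of $C_+$ belong to $\Gamma\cap\{0<\omega<\pi\}$. Lemma~\ref{reduce} completes the proof.
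\end{proof}

\subsection{Two-dimensional lattices}
\begin{proof}[Proof of Theorem~\ref{main} (ii)]
Let $\nu_1(k)\geq\dots\geq\nu_s(k)$ be the roots of $F_0(k,\cdot)$, and put $\omega_j=\arccos\nu_j$. Each $\nu_j$ is a continuous selection from the eigenvalues of $T(k)$. These are Lipschitz functions of $k$, so $\nu_j$ is Lipschitz as well.

Consider a zero $(p,\omega)$ of $R$ with $0<\omega<\pi$, and let $m$ be the multiplicity of the root $\cos\omega$. The Taylor form $R_m(\kappa,\tau)$ of degree $m$ of $R(p+\kappa,\omega+\tau)$ has a nonzero coefficient of $\tau^m$. So at most $m$ vectors $x$ satisfy $R_m(\kappa,x\cdot\kappa)\equiv0$. For $m=1$, this vector belongs to $\V$. The zeros with $m\geq2$ form a set of dimension at most one, so their vectors form a set $X_0$ with $\dim X_0\leq1$. By Lemma~\ref{reduce}, it suffices to derive a contradiction from the existence of
\[ x\in(\operatorname{int}\E\cap\mathbb Q^2)\setminus(X_0\cup\V). \]
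Put $h_j(k)=\omega_j(k)-x\cdot k$. Let $n_j(p)$ be the number of half-branches at $p$ of the level set $\{h_j=h_j(p)\}$.

\emph{Step 1: a local bound.} Let $(p,\omega)$ and $m$ be as above, and let $J=\{j:\omega_j(p)=\omega\}$, so that $|J|=m$. We claim that
\begin{equation}\label{local}
\sum_{j\in J}n_j(p)\leq2m .
\end{equation}
The level sets in question lie in the zero set of the analytic function
\[ g(\kappa)=R(p+\kappa,\omega+x\cdot\kappa)=\prod_{j=1}^s\bigl(\cos(\omega+x\cdot\kappa)-\nu_j(p+\kappa)\bigr). \]
By the choice of $x$, there is a basis $\eta,\zeta$ of $\R^2$ such that $g(t\eta)$ vanishes to order at most $m$ at $t=0$. In particular, the level sets have dimension at most one near $p$. By Rouch\'e's theorem, for small $a>0$ each of the two functions $t\mapsto g(\pm a\zeta+t\eta)$ has at most $m$ zeros near $0$, counted with multiplicity. The factors of $g$ are Lipschitz, so a zero at which $l$ factors vanish has multiplicity at least $l$. Each half-branch meets one of the two lines $p\pm a\zeta+\R\eta$ near $p$, and distinct half-branches for the same $j$ meet them at distinct points. This proves (\ref{local}).

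If instead $\omega_j(p)\in\{0,\pi\}$, then $p$ is a strict local extremum of $h_j$ by Lemma~\ref{cone}, and $n_j(p)=0$.

\emph{Step 2: a global count.} Choose an integer $q\geq1$ with $qx\in\Z^2$. Then $H_j=e^{iqh_j}$ is a continuous semialgebraic map from $\T^2$ to the circle. By Step~1 its fibres are finite graphs, and the Euler characteristic of a fibre is the sum of $1-n_j(p)/2$ over its points. By (B), outside a finite set of values the map is locally a product. There the product of a fibre with an interval is a surface, so the fibre is a union of circles. Additivity of the Euler characteristic now gives
\[ 0=\chi(\T^2)=\sum_{p\in\T^2}\bigl(1-\tfrac12n_j(p)\bigr), \]
with finitely many nonzero terms.

Sum this over $j$, and group the terms by the point $(p,\omega_j(p))$. Each group with $0<\omega<\pi$ is nonnegative by (\ref{local}). Each group with $\omega\in\{0,\pi\}$ equals $1$, and $(0,0)$ is such a group. So the total is positive, a contradiction.
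\end{proof}

\subsection{Lattices whose top band is simple in codimension one}
\begin{proof}[Proof of Theorem~\ref{main} (iii)]
The two classes named in (iii) satisfy $\dim Z\leq d-2$ by Proposition~\ref{maximal}. Under this condition $\T^d\setminus Z$ is connected, and $\lambda_1$ is analytic on it. So $\lambda_1$ is a root of $F_0$ there, and $\nabla\phi_1(p)\in\V$ whenever $p\notin Z$ and $0<\phi_1(p)<\pi$. On $Z$ we have $0<\phi_1<\pi$, since $\pm1$ can only be simple eigenvalues.

For $0<\phi_1(p)<\pi$, let $K_p\subset\R^d$ be the convex hull of the vectors $-\langle f,\nabla T(p)f\rangle/\sin\phi_1(p)$, where $f$ runs over the unit top eigenvectors. Near such a point, $\phi_1(k)=\min_f\arccos\langle f,T(k)f\rangle$ is a minimum of functions with uniformly bounded second derivatives. Hence $\phi_1(k)-c|k|^2$ is locally concave for some constant $c$. By first order perturbation theory, the one-sided derivative of $\phi_1$ in the direction $\eta$ is $\min_{v\in K_p}v\cdot\eta$. The map $p\mapsto K_p$ is upper semicontinuous.

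Partition $Z$ into finitely many semialgebraic manifolds $Y$ on which the multiplicity is constant. Along $Y$, the set $K_p$ varies continuously. By (\ref{tangent}), it lies in an affine space parallel to the normal space $N_p$ of $Y$. Its boundary in that affine space has dimension at most $d-\dim Y-1$. So the union $X_0$ of these boundaries over all $p\in Z$ has dimension at most $d-1$. By Lemma~\ref{reduce}, it suffices to derive a contradiction from the existence of
\[ 0\neq x\in(\operatorname{int}\E\cap\mathbb Q^d)\setminus(X_0\cup\V). \]
Put $h(k)=\phi_1(k)-x\cdot k$. The points of $2\pi\Z^d$ are strict local minima of $h$.

\emph{Step 1.} We claim that every $p\notin2\pi\Z^d$ has arbitrarily small open neighbourhoods $O$ such that $O\cap\{h<h(p)\}$ is connected and has $p$ in its closure.

If $\phi_1(p)=\pi$, then $p$ is a strict local maximum, and the claim holds because $d\geq2$.

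Suppose $x\notin K_p$, which is always the case if $p\notin Z$. Choose $\eta$ with $(v-x)\cdot\eta>0$ for all $v\in K_p$. By upper semicontinuity, $h$ is strictly increasing in the direction $\eta$ near $p$. Let $O$ be a thin cylinder around a short segment $\{p+t\eta:|t|<r\}$. Its cross-section at $t=-r/2$ lies in $\{h<h(p)\}$. Every point of $O\cap\{h<h(p)\}$ is joined to this cross-section within that set by a segment parallel to $\eta$.

Otherwise $p$ lies in a stratum $Y$ and, since $x\notin X_0$, the point $x$ is interior to $K_p$ relative to $x+N_p$. So the one-sided derivative of $h$ at $p$ is at most $-2\delta<0$ in all unit directions $\eta\in N_p$. At nearby points $y\in Y$, it is at most $-\delta$ in the same directions. By the concavity above, there is $r>0$ such that $t\mapsto h(y+t\eta)$ is strictly decreasing on $[0,r]$ for all such $y$ and $\eta$. Take a connected neighbourhood $Y_0$ of $p$ in $Y$ so small that $h<h(p)$ on
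\[ \Sigma=\{y+\tfrac r2\eta:\ y\in Y_0,\ \eta\in N_p,\ |\eta|=1\}. \]
Let $O=\{y+\eta:y\in Y_0,\ \eta\in N_p,\ |\eta|<r\}$. The set $\Sigma$ is connected, because $\dim N_p\geq2$. Every point of $O\cap\{h<h(p)\}$ is joined to $\Sigma$ within that set along a ray $y+t\eta$. The claim follows.

\emph{Step 2.} Since $x$ is rational and nonzero, $h$ descends to the cylinder
\[ M=\R^d/\{m\in2\pi\Z^d:x\cdot m=0\}, \]
where it is proper and unbounded below. Let $b$ be the infimum of those $t$ for which $0$ can be joined to $\{h<0\}$ by a path in $\{h<t\}$. Then $0<b<\infty$. Let $B$ be the component of $0$ in $\{h<b\}$. We have $0\leq h\leq b$ on $\overline B$, so $\overline B$ is compact.

Let $p\in\partial B$. Then $h(p)=b$, and $p$ is not a local minimum. Take a neighbourhood $O$ as in Step~1 that avoids $2\pi\Z^d$. The connected set $O\cap\{h<b\}$ meets $B$, so it lies in $B$. By Step~1, every point of $O\cap\{h=b\}$ lies in the closure of that set. Thus $\overline B$ is relatively open in $\{h\leq b\}$.

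So $\overline B$ has a compact neighbourhood $L$ with $L\cap\{h\leq b\}=\overline B$. Then $h\geq0$ on $L$, and $h\geq b+\varepsilon$ on $\partial L$ for some $\varepsilon>0$. Every path from $0$ to $\{h<0\}$ crosses $\partial L$. This contradicts the definition of $b$.
\end{proof}

\section{Examples}
\subsection{Square lattices}
For $G=\Z^d$ we have $|V|=1$, $Q=I/d$ and $\cos\phi=\frac1d\sum_jc_j$, where $c_j=\cos k_j$. Let $s_l$ be the $l$-th elementary symmetric polynomial in $c_1,\dots,c_d$, and put $J(c)=d^2s_d-s_1s_{d-1}$.

\begin{corollary}\label{square}
Let $G=\Z^d$ with $d\geq2$, and let $B_d$ be the closed ball of radius $1/\sqrt d$.
\begin{enumerate}
\item[(1)] For every finitely supported $\Psi$ with $\Pi_p\Psi\neq\Psi$, we have $\mu=\|\Pi_p\Psi\|^2\delta_0+\rho\,dx$, where $\rho>0$ almost everywhere on $B_d$ and $\rho=0$ outside $B_d$.
\item[(2)] For the mixed state and almost every $x$,
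\[ \rho(x)=\frac1{d(2\pi)^d}\sum\frac{(d\sin\phi)^{d+2}}{|J(c)|}. \]
The sum is over all $\phi\in(0,\pi)$ and all choices of real $c_j=\pm\sqrt{1-d^2x_j^2\sin^2\phi}$ with $\sum_jc_j=d\cos\phi$.
\item[(3)] For the mixed state and $d\geq3$, the density $\rho$ is not locally square integrable in the interior of $B_d$.
\end{enumerate}
\end{corollary}
Thus for $d\ge3$ the $2^d$ boundary points of \cite{HKSS} are not the only singularities.

\begin{proof}
Part (1) follows from Theorems~\ref{structure}--\ref{equality} and Lemma~\ref{weights}.

For the mixed state, both weights average to $1/(2d)$, and $\nabla\phi$ is odd. The equation $\nabla\phi(k)=x$ means $\sin k_j=dx_j\sin\phi$, so its solutions are those listed in (2). As in \cite{HKSS}, the Hessian of $\phi$ is
\[ H=\frac{\operatorname{diag}(c_j)}{d\sin\phi}-\cot\phi\;xx^{\sf T}. \]
Inserting $x_j^2=(1-c_j^2)/(d\sin\phi)^2$ gives
\[ \det H=\frac{s_d}{(d\sin\phi)^d}\Bigl(1-d\cos\phi\sum_j\frac{x_j^2}{c_j}\Bigr)=\frac{J(c)}{(d\sin\phi)^{d+2}} . \]
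Now (2) follows from (\ref{limit}) by a change of variables.

If $m$ coordinates of $k$ equal $\pi$ and the others vanish, then $J=(-1)^m4m(d-m)$. For $d\geq3$, the values $m=1,2$ show that $J$ changes sign on $\T^d$. So its zero set has dimension $d-1\geq2$. On the other hand,
\[ |\nabla\phi|^2=\frac{d-\sum_jc_j^2}{d^2-(\sum_jc_j)^2} \]
equals $1/d$ only on the one-dimensional set $c_1=\dots=c_d$. Hence there is a small ball $O\subset\Omega$, mapped by $\nabla\phi$ into a compact subset of $\operatorname{int}B_d$, in which $\det H$ vanishes on a smooth hypersurface. Then $\int_O|\det H|^{-1}dk=\infty$. With $\gamma=1/(d(2\pi)^d)$,
\[ \int_{\nabla\phi(O)}\rho^2dx\geq\gamma\int_O\rho(\nabla\phi(k))\,dk\geq\gamma^2\int_O\frac{dk}{|\det H|}=\infty. \qedhere \]
\end{proof}

\subsection{Triangular, hexagonal and kagome lattices}
We use the coordinates of \cite{KKSY}. The quotient of the triangular lattice has one vertex and three loops, with $\hat\theta=(1,0),(0,1),(1,1)$. The quotient of the hexagonal lattice has two vertices joined by three edges, with $\hat\theta=(0,0),(1,0),(0,1)$. The kagome lattice is the line graph of the hexagonal lattice.

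\begin{corollary}\label{planar}
For every acoustic state and for the mixed state, $\supp\mu$ is the full elliptic region
\[ x^2-xy+y^2\leq\tfrac12,\qquad x^2+xy+y^2\leq\tfrac16,\qquad x^2+xy+y^2\leq\tfrac18 \]
on the triangular, hexagonal and kagome lattices, respectively.
\end{corollary}
\begin{proof}
On the first two lattices $Q_u$ is independent of $u$, and
\[ Q=\frac13\begin{bmatrix}2&1\\1&2\end{bmatrix},\qquad Q=\frac19\begin{bmatrix}2&-1\\-1&2\end{bmatrix}, \]
respectively. So Theorem~\ref{equality} applies.

On the kagome lattice, the eigenvalues of $T(k)$ are $-1/2$ and $(1+3\lambda)/4$, where $\lambda$ is an eigenvalue for the hexagonal lattice \cite{KKSY}. Thus $Q$ is $3/4$ times the hexagonal one, and Theorem~\ref{main}~(ii) gives one inclusion. The other inclusion is the observation of \cite{KKSY} that each velocity is a hexagonal velocity multiplied by $\sqrt{3(1+\lambda)/(5+3\lambda)}\leq\sqrt3/2$.
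\end{proof}

This proves Conjecture~1 of \cite{KKSY}, with one correction. The arXiv version of that paper states the kagome constant as $1/4$. The inequality proved there is $u^2+3v^2\leq1/4$ in rotated coordinates, and this is our inequality with $1/8$.

In the same way, $\supp\mu=\E$ for acoustic states on every Cayley graph of $\Z^d$. It also holds on the $d$-dimensional diamond lattice, the maximal abelian covering graph of two vertices joined by $d+1$ edges.

\subsection{Sharpness of the statements}
Proper subspaces do occur in Theorem~\ref{structure}. Attach to each vertex $m$ of $\Z^2$ two new neighbours $a_m,b_m$, and join $a_m$ to $a_{m+(1,0)}$ and $b_m$ to $b_{m+(1,0)}$. The vector that is antisymmetric in $a$ and $b$ has the eigenvalue $\frac23\cos k_1$. So for the mixed state, $\mu$ has a singular continuous part on the first coordinate axis.

The hypothesis on $Q_u$ in Theorem~\ref{equality} cannot be dropped. Let $V=\{u,v\}$. Put one loop with $\hat\theta=(1,0)$ at $u$, three loops with $\hat\theta=0$ at $v$, and two edges from $u$ to $v$ with $\hat\theta=(0,0),(0,1)$. Then $Q_{11}=1/6$, and
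\[ T(k_1,\pi)=\operatorname{diag}\bigl(\tfrac12\cos k_1,\ \tfrac34\bigr). \]
At $k=(\pi/2,\pi)$, the first eigenvalue is simple and has $\partial\phi/\partial k_1=1/2>1/\sqrt6$. So for the mixed state, $\supp\mu$ is strictly larger than $\E$.

\end{document}
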